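# The electrostatic field of lozenge tilings with holes, via Liouville's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciucu proved that the average lozenge orientation in a random tiling of the plane with holes converges to the Coulomb field of the holes. We give a short proof of the full theorem that evaluates no determinant of unbounded size. A lozenge probability is determined by a finite linear system. In the scaling limit this system asks for a rational function with prescribed zeros and poles, and Liouville's theorem solves it. The Coulomb field appears as a logarithmic derivative.

## 1. Introduction

### The model

Draw the unit triangular lattice in $\mathbb C$ with one family of lines vertical, and call its unit triangles *cells*. A *hole system* $H$ is a finite collection of non-overlapping lozenges and lattice triangles of side 2. Its *charge* $\operatorname{ch}H$ is its number of right-pointing cells minus its number of left-pointing cells. Ciucu's correlation $\omega(H)$, written $\hat\omega$ in [1, 2], is defined as follows.

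* If $\operatorname{ch}H=0$, then $\omega(H)=\lim_{n\to\infty}\mathrm M(T_n\setminus H)/\mathrm M(T_n)$. Here $T_n$ is the $n\times n$ lattice torus and $\mathrm M$ counts lozenge tilings.
* If $\operatorname{ch}H>0$, then $\omega(H)=\lim_{\rho\to\infty}\rho^{\operatorname{ch}H}\,\omega(H\cup\Delta_\rho)$. Here $\Delta_\rho$ is a fixed left-pointing triangle of side 2, translated by $\rho e^{-\mathrm i\pi/6}$ with $\rho\in\mathbb N$.
* If $\operatorname{ch}H<0$, then $\omega(H)$ is the correlation of the mirror image of $H$ in a vertical lattice line.

The probability of a lozenge $L$ in the presence of $H$ is $p(L)=\omega(H\cup L)/\omega(H)$.

Put $\zeta=e^{2\pi\mathrm i/3}$. A left-pointing cell $w_0$ lies in three lozenges $L_\theta$, where $\theta\in\{1,\zeta,\zeta^2\}$ is the direction from $w_0$ to the other half of the lozenge. The average orientation at $w_0$ is
$$\mathbf F(w_0)=\sum_\theta \theta\,p(L_\theta).$$

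A *cluster* is a nonempty hole system made of triangles of side 2 that all point the same way. We call a cluster $Q$ *regular* if $\omega(Q)\ne0$.

Ciucu uses the $60^\circ$ coordinates $(x,y)\mapsto xe^{-\mathrm i\pi/6}+ye^{\mathrm i\pi/6}$. A *multihole* is a cluster whose triangle centres are, up to translation, integer points of a line $y=qx$, where $q$ is rational and 3 divides the numerator of $1-q$. Triangular holes of any even side $2s$ are included: because of forced lozenges, such a hole is equivalent to a horizontal string ($q=1$) of $s$ touching triangles of side 2.

### The result

**Theorem.**

(a) *Every multihole is regular.*

(b) *Fix regular clusters $Q_1,\dots,Q_m$ and $\varepsilon>0$. Let $H$ consist of one translate of each $Q_i$, and let $z_i$ be the centre of a cell of that translate. Let $w_0$ be a left-pointing cell with centre $z_0$. Suppose that*
$$\varepsilon R\le|z_i-z_j|\le R/\varepsilon\qquad(0\le i<j\le m).$$
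*Then for large $R$ we have $\omega(H)>0$ and*
$$p(L_\theta)=\frac13+\frac1{2\pi}\sum_{i=1}^m\operatorname{ch}(Q_i)\operatorname{Re}\frac{\theta}{z_0-z_i}+O(R^{-2}).\tag{1}$$
*Consequently*
$$\mathbf F(w_0)=\frac3{4\pi}\sum_{i=1}^m\operatorname{ch}(Q_i)\frac{z_0-z_i}{|z_0-z_i|^2}+O(R^{-2}).\tag{2}$$
*The threshold for $R$ and the implied constants depend only on $\varepsilon$ and the shapes $Q_i$.*

### Previous work and what is new

The main theorem of Ciucu's paper [1, Theorem 1.1] is (2) for multiholes of a common slope $q$, with error $o(1/R)$. We recover its exact formulation in Section 6.

The proof in [1] finds the asymptotics of $\omega(H\cup L)$ and $\omega(H)$ separately. It relies on two substantial results of the memoir [2]. One is the complete asymptotic series of the coupling function. The other is a product formula for a large block determinant, proved in [2, §§8–12 and Appendix] by factor exhaustion and hypergeometric summation. The field is then extracted from a degeneration of that product formula.

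I know of no other proof. Ciucu's later paper [3] treats a related field with the same machinery. Dubédat [4] proved the Coulomb law for correlations of unit holes on the square lattice, which is a different statement.

What is new here is the proof. It needs neither the asymptotic series, nor the product formula, nor the asymptotics of $\omega(H)$. Its only analytic estimate is the leading term of one Laplace integral. It also gives a slightly stronger statement, since the error is $O(R^{-2})$ and the clusters need not be parallel or linear.

The only result on tilings that we quote is Kenyon's exact formula (3) for neutral systems, which is also the starting point of [1, 2].

Several ideas are borrowed. The exponentials $a^n$ and their integrals along rays follow Kenyon [5, 7]. Lemmas 1 and 2 play the roles of Theorem 4.1 and Proposition 2.1 of [1], and are proved here from scratch. Taking finite differences along a multihole is Ciucu's idea [2]. Reading off a local quantity from the regular part of a Cauchy kernel is familiar from [4, 6].

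## 2. Coordinates and symbols

Let $\mathbf e_0,\mathbf e_1,\mathbf e_2$ be the standard basis of $\mathbb Z^3$, with indices read modulo 3. Put
$$\Lambda_d=\{n\in\mathbb Z^3:n_0+n_1+n_2=d\},\qquad Z(n)=n_0+n_1\zeta+n_2\zeta^2,\qquad\chi(n)=\zeta^{n_1+2n_2}.$$
Label the left-pointing cells by $\Lambda_0$ and the right-pointing cells by $\Lambda_1$, so that cell $n$ has centre $Z(n)/\sqrt3$. Then:

* the lozenges are the pairs $\{w,w+\mathbf e_j\}$ with $w\in\Lambda_0$, and such a pair has direction $\zeta^j$;
* a right-pointing triangle of side 2 consists of a centre $c\in\Lambda_0$ and three corners $c+\mathbf e_j$;
* a left-pointing triangle of side 2 consists of a centre $c\in\Lambda_1$ and three corners $c-\mathbf e_j$.

Write $X^n=X_0^{n_0}X_1^{n_1}X_2^{n_2}$. For $A\subset\mathbb Z^3$, let $\langle A\rangle$ be the **real** span of the monomials $X^n$, $n\in A$. For $\mu\in\langle\Lambda_1\rangle$ define
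$$P(\mu)=\text{the mean of }\ \frac{\mu(X)}{X_0+X_1+X_2}\ \text{ over }|X_0|=|X_1|=|X_2|=1.$$
This integral converges absolutely and is real. By symmetry, $P(X_j)=1/3$. The usual coupling function $P(x,y)$ is $P(X^n)$ with $n=(1+x+y,-x,-y)$.

**Kenyon's formula.** *If a hole system $H$ has charge zero, then*
$$\omega(H)=\bigl|\det\bigl(P(X^{b-w})\bigr)_{b,w}\bigr|,\tag{3}$$
*where $b$ runs over the right-pointing cells of $H$ and $w$ over its left-pointing cells.*

Kenyon [5, §§3–4] states this for lozenges. His argument also covers triangles of side 2, because removing a connected set with an even number of cells preserves Kasteleyn's signs. See [2, (1.2)] and [3, §3] for this form of Kenyon's result.

Next put
$$a_j(\lambda)=\zeta^j(1-\zeta^j\lambda),\qquad\text{so that}\qquad a_0+a_1+a_2=0,\quad a_0a_1a_2=1-\lambda^3.$$
The *symbol* of a Laurent polynomial $\mu$ is the rational function $\hat\mu(\lambda)=\mu(a_0,a_1,a_2)$. The symbol of a product is the product of the symbols. The symbol of $X^n$ is
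$$a^n(\lambda)=\chi(n)\prod_j(1-\zeta^j\lambda)^{n_j}=\chi(n)\exp\bigl(-Z(n)\lambda+O(|n||\lambda|^2)\bigr)\qquad(|\lambda|\le\tfrac12).\tag{4}$$
We write $[\lambda^k]\hat\mu$ for a Taylor coefficient at 0, and set $\kappa=\sqrt3/\pi$.

## 3. The far field

Seen from far away, a polynomial whose symbol vanishes to order $k$ acts like a pole of order $k+1$.

**Lemma 1.** *Fix $\mu\in\langle\Lambda_1\rangle$ with $\hat\mu(\lambda)=c\lambda^k+O(\lambda^{k+1})$, where $c\in\mathbb C$ may be zero. For $v\in\Lambda_0$ with $|v|\to\infty$,*
$$P(X^v\mu)=\kappa\operatorname{Re}\frac{\chi(v)\,c\,k!}{Z(v)^{k+1}}+O(|v|^{-k-2}).$$

*Proof.* We first show that if $n\in\Lambda_1$ and $n_j\ge1$, then
$$P(X^n)=\kappa\operatorname{Re}\int_0^{\zeta^{-j}}\frac{a^n(\lambda)}{1-\lambda^3}\,d\lambda,\tag{5}$$
where the path is the straight segment. Since $P$ is symmetric in the three variables and $a_j(\zeta^{-1}\lambda)=\zeta a_{j-1}(\lambda)$, it suffices to take $j=0$.

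By homogeneity we may set $X_1=1$ and $X_2=t=e^{\mathrm i\phi}$. The mean over $X_0$ is a residue, equal to $(-1-t)^{n_0-1}t^{n_2}$ if $|1+t|<1$ and to 0 if $|1+t|>1$. Hence
$$P(X^n)=\frac1\pi\operatorname{Re}\int_{2\pi/3}^{\pi}(-1-t)^{n_0-1}t^{n_2}\,d\phi.$$
Substitute $t=a_2/a_1$ with $0\le\lambda\le1$. Then $-1-t=a_0/a_1$ and $d\phi=\sqrt3\,d\lambda/(a_1a_2)$, which gives (5).

Now choose $j$ with $v_j$ maximal, so that $v_j\ge|v|/3$. For large $|v|$, formula (5) applies with this $j$ to every monomial of $X^v\mu$. Thus
$$P(X^v\mu)=\kappa\operatorname{Re}\int_0^{\zeta^{-j}}a^v(\lambda)\,\frac{\hat\mu(\lambda)}{1-\lambda^3}\,d\lambda.$$
Write $\lambda=\zeta^{-j}s$. Then $|a_j|=1-s$, while $|a_{j+1}|=|a_{j+2}|\ge1$ and $v_{j+1}+v_{j+2}=-v_j$. Therefore
$$|a^v(\lambda)|\le(1-s)^{v_j}\le e^{-v_js},\qquad|e^{-Z(v)\lambda}|=e^{-3v_js/2}.$$

The fixed rational function $\hat\mu/(1-\lambda^3)$ has no pole on the segment except possibly at $s=1$. So the range $s\ge\frac12$ contributes $O(2^{-v_j})$.

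For $s\le\frac12$, use (4) and the inequality $|e^x-e^y|\le|x-y|\max(|e^x|,|e^y|)$. They show that the integrand equals
$$\chi(v)\,c\,\lambda^ke^{-Z(v)\lambda}+O\bigl((s^{k+1}+|v|s^{k+2})e^{-v_js}\bigr).$$
The error term integrates to $O(|v|^{-k-2})$. The main term integrates to $\chi(v)\,c\,k!/Z(v)^{k+1}$, up to an exponentially small tail. ∎

## 4. Charged systems and clusters

Let $H$ be a hole system. From each triangle with centre $c$, keep only two corners: $c+\mathbf e_1,c+\mathbf e_2$ if it points right, and $c-\mathbf e_1,c-\mathbf e_2$ if it points left. Keep both cells of each lozenge. Let $B\subset\Lambda_1$ and $W\subset\Lambda_0$ be the sets of kept cells, so that $|B|-|W|=\operatorname{ch}H$.

If $\operatorname{ch}H=2N\ge0$, define for $\mu\in\langle\Lambda_1\rangle$
$$M_H\mu=\Bigl(\bigl(P(X^{-w}\mu)\bigr)_{w\in W},\ \bigl([\lambda^k]\hat\mu\bigr)_{0\le k<N}\Bigr)\in\mathbb R^W\times\mathbb C^N.$$
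Identify $\mathbb C$ with $\mathbb R^2$. In the monomial basis, the restriction of $M_H$ to $\langle B\rangle$ is then a real square matrix. We denote its determinant by $\det M_H$.

**Lemma 2.** *We have $\omega(H)=C_N|\det M_H|$, where $C_N>0$ depends only on $N$.*

*Proof.* Let $N=0$. The definition of $P$ gives $\sum_jP(X^{v+\mathbf e_j})=\delta_{v,0}$ for $v\in\Lambda_0$. So in (3), the three corner rows of a right-pointing triangle with centre $c$ add up to the unit vector in column $c$. We may therefore delete row $c+\mathbf e_0$ and column $c$ without changing the absolute value of the determinant. Left-pointing triangles are treated in the same way, with rows and columns exchanged. This proves the claim with $C_0=1$.

Let $N\ge1$ and argue by induction. The matrices of $M_H$ and $M_{H\cup\Delta_\rho}$ have the same domain $\langle B\rangle$ and share all but two real output coordinates. Choose a basis of $\langle B\rangle$, independent of $\rho$, whose last two vectors are annihilated by the shared coordinates. In this basis both matrices are block triangular with the same first diagonal block. It remains to compare their last $2\times2$ blocks.

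Let $\mu$ be one of the last two basis vectors. Then $\hat\mu=c\lambda^{N-1}+O(\lambda^N)$, and the last two coordinates of $M_H\mu$ are $\operatorname{Re}c$ and $\operatorname{Im}c$. Write the centre of $\Delta_\rho$ as $\mathbf e_0-v$, so that $|Z(v)|=\sqrt3\rho+O(1)$. By Lemma 1, the last two coordinates of $M_{H\cup\Delta_\rho}\mu$ are
$$P(X^vX_0^{-1}X_j\,\mu)=\rho^{-N}\bigl(\gamma_N\operatorname{Re}(u_\rho\zeta^jc)+O(1/\rho)\bigr),\qquad j=1,2.$$
Here $\gamma_N=\kappa\,3^{-N/2}(N-1)!$, and $u_\rho$ is a complex number of modulus 1 that does not depend on $j$ or $\mu$.

For $|u|=1$, the real-linear map $c\mapsto(\operatorname{Re}u\zeta c,\operatorname{Re}u\zeta^2c)$ has determinant of absolute value $\sqrt3/2$. Hence
$$\rho^{2N}|\det M_{H\cup\Delta_\rho}|\longrightarrow\tfrac{\sqrt3}2\gamma_N^2\,|\det M_H|.$$
This proves the claim with $C_N=\frac{\sqrt3}2\gamma_N^2C_{N-1}$. ∎

Lemma 2 shows that $\omega$ is translation invariant. Indeed, translating by $v$ multiplies symbols by $a^v$, and this acts on Taylor coefficients by a triangular matrix with diagonal entries $\chi(v)$ of modulus 1.

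For a cluster $Q$ of $s$ triangles, put $V_Q=\langle B\rangle$ if $Q$ points right, and $V_Q=\langle-W\rangle$ if $Q$ points left. In both cases $V_Q$ has real dimension $2s$.

**Lemma 3.** *The cluster $Q$ is regular if and only if the map*
$$V_Q\to\mathbb C[\lambda]/(\lambda^s),\qquad\mu\mapsto\hat\mu\bmod\lambda^s\tag{6}$$
*is bijective.*

*Proof.* If $Q$ points right, then (6) is $M_Q$ and Lemma 2 applies.

If $Q$ points left, let $Q'$ be its image under the reflection $n\mapsto(1-n_0,-n_2,-n_1)$ in a vertical lattice line. Then $\omega(Q)=\omega(Q')$. The space $V_{Q'}$ arises from $V_Q$ by exchanging $X_1$ and $X_2$ and then multiplying by $X_0$. On symbols, these operations conjugate the Taylor coefficients and multiply by the unit $1-\lambda$. Both preserve the bijectivity of (6). ∎

**Proof of Theorem (a).** The vector $(x,y)$ in Ciucu's coordinates is $(x+y,-x,-y)\in\Lambda_0$, on which $\chi$ equals $\zeta^{y-x}$. Write $q=\beta/\alpha$ in lowest terms and put $u=(\alpha+\beta,-\alpha,-\beta)$. The hypothesis on $q$ says that $\chi(u)=1$. By (4), $a^u=e^{\ell}$ with $\ell=-Z(u)\lambda+O(\lambda^2)$ and $Z(u)\neq0$.

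For a multihole $Q$ of either orientation, there are $n\in\mathbb Z^3$ and distinct integers $m_1,\dots,m_s$ such that $V_Q$ contains all polynomials
$$X^n(t_1X_1+t_2X_2)\sum_{r=1}^s\eta_rX^{m_ru},\qquad t_1,t_2,\eta_r\in\mathbb R.$$
Fix $0\le k<s$. Vandermonde matrices are invertible, so we can choose real $\eta_r$ with $\sum_r\eta_rm_r^l=k!\,\delta_{kl}$ for $0\le l<s$. Then $\sum_r\eta_re^{m_r\ell}=\ell^k+O(\lambda^s)$, and the symbol of our polynomial is
$$\chi(n)(t_1\zeta+t_2\zeta^2)(-Z(u))^k\lambda^k+O(\lambda^{k+1}).$$
The coefficient of $\lambda^k$ takes every complex value as $t_1,t_2$ vary. Since this holds for each $k<s$, the map (6) is onto, and hence bijective. ∎

## 5. Proof of Theorem (b)

### Step 0. Normalization

Moving the points $z_i$ by $O(1)$ changes the sum in (1) by $O(R^{-2})$. Reflection in a vertical lattice line replaces $\operatorname{ch}Q_i$, $\theta$ and $z_0-z_i$ by $-\operatorname{ch}Q_i$, $\bar\theta$ and $-\overline{(z_0-z_i)}+O(1)$, so it preserves (1). We may therefore assume that $\operatorname{ch}H=2N\ge0$. After a translation, $w_0=0$ and $L_\theta=\{0,\mathbf e_d\}$, where $\theta=\zeta^d$.

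Write the clusters of $H$ as $v_i+Q_i$. Replacing each $Q_i$ by one of nine fixed translates, we may assume that $v_i\in3\Lambda_0$, so that $\chi(v_i)=1$. This leaves finitely many cases, and we fix one.

Let $s_i$ be the number of triangles in $Q_i$. Let $I$ index the right-pointing clusters and $J$ the left-pointing ones, so that $N=\sum_Is_i-\sum_Js_j$. Put
$$\xi_i=Z(v_i)/R=\sqrt3\,(z_i-z_0)/R+O(1/R).$$
For large $R$, the tuple $\xi=(\xi_1,\dots,\xi_m)$ lies in a fixed compact set of tuples of distinct nonzero points. All estimates below are uniform on this set.

### Step 1. The probability comes from a linear system

Suppose that $\det M_H\ne0$. Then there is a unique
$$\mu\in X_d+\langle B\rangle\quad\text{with}\quad M_H\mu=0.$$
The matrix of $M_{H\cup L_\theta}$ has one more basis vector than that of $M_H$, namely $X_d$. It also has one more output coordinate, namely $P$. Replacing $X_d$ by $\mu$ leaves its determinant unchanged and makes it block triangular. By Lemma 2,
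$$p(L_\theta)=|P(\mu)|.\tag{7}$$

### Step 2. The limit of the system

We parametrize the unknown $\mu$ by a rational function. For $1\le i\le m$, $0\le k<s_i$ and $c\in\mathbb C$, Lemma 3 gives a unique $\mu_{ik}(c)\in V_{Q_i}$ whose symbol is $c\lambda^k$ modulo $\lambda^{s_i}$. It is real-linear in $c$ and independent of $R$.

Let $\mathcal R$ be the space of rational functions that vanish at $\infty$ and have poles only at the points $\xi_i$, $i\in I$, of order at most $s_i$. Put $g_0(z)=-\theta/z$. Define a real-linear map $\Phi$ on $\mathbb Rg_0\oplus\mathcal R$ by
$$\Phi g_0=X_d,\qquad\Phi\Bigl(\frac{c\,k!}{(\xi_i-z)^{k+1}}\Bigr)=R^kX^{v_i}\mu_{ik}(c)\qquad(i\in I,\ k<s_i).\tag{8}$$
It maps $\mathcal R$ bijectively onto $\langle B\rangle$.

The functions in (8) with $c\in\{1,\mathrm i\}$, together with $g_0$, form a real basis. Let $\|g\|$ be the maximum norm in this basis. The first rule in (8) has the same form as the second, with $v_0=0$, $\xi_0=0$, $k=0$ and $c=\theta$, because the symbol of $X_d$ is $\theta+O(\lambda)$.

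For $g\in\mathbb Rg_0\oplus\mathcal R$, define numbers $\tau_l(g)$ by the expansion $g(z)=\sum_{l\ge0}\tau_l(g)\,l!\,(-z)^{-l-1}$ at $\infty$. We claim that
$$R^{l+1}P\bigl(X^{-v_j}\mu_{jl}(c')\,\Phi g\bigr)=\kappa\operatorname{Re}\bigl(c'g^{(l)}(\xi_j)\bigr)+O(\|g\|/R)\qquad(j\in J,\ l<s_j,\ c'\in\{1,\mathrm i\}),\tag{9}$$
$$R^{-l}[\lambda^l]\widehat{\Phi g}=\tau_l(g)+O(\|g\|/R)\qquad(l<N),\tag{10}$$
$$R\,P(\Phi h)=\kappa\operatorname{Re}h(0)+O(\|h\|/R)\qquad(h\in\mathcal R).\tag{11}$$

By linearity it suffices to check these on a basis function $g=c\,k!/(\xi_i-z)^{k+1}$.

The symbol of $\mu_{ik}(c)\mu_{jl}(c')$ is $cc'\lambda^{k+l}+O(\lambda^{k+l+1})$. Lemma 1 with $v=v_i-v_j$ shows that the left side of (9) is
$$\kappa\operatorname{Re}\frac{cc'\,(k+l)!}{(\xi_i-\xi_j)^{k+l+1}}+O(1/R),$$
which is (9). Lemma 1 with $v=v_i$ gives (11) in the same way.

For (10), formula (4) gives
$$\widehat{\Phi g}(\lambda/R)=c\lambda^ke^{-\xi_i\lambda}+O(1/R)\qquad\text{uniformly for }|\lambda|\le1.$$
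By Cauchy's estimate we may compare coefficients of $\lambda^l$. The coefficient in the main term is $c(-\xi_i)^{l-k}/(l-k)!$ for $l\ge k$, and 0 otherwise. By the binomial series this is $\tau_l(g)$.

Let $T_Rg$ be the vector of all left sides in (9) and (10), and let $Tg$ be the vector of the corresponding main terms. Thus $T_R=T+O(1/R)$. Both maps take values in a space of real dimension $2\sum_Js_j+2N=\dim_{\mathbb R}\mathcal R$. The polynomials $X^{-v_j}\mu_{jl}(c')$ form a basis of $\langle-W\rangle$, so
$$T_Rg=0\iff M_H\Phi g=0.\tag{12}$$

### Step 3. Liouville's theorem solves the limit system

The equation $Tg=0$ says that $g$ vanishes to order at least $s_j$ at each $\xi_j$, $j\in J$, and that $g=O(z^{-N-1})$ at $\infty$. Put
$$f(z)=\frac{\prod_{i\in I}(z-\xi_i)^{s_i}}{\prod_{j\in J}(z-\xi_j)^{s_j}}=\prod_{i=1}^m(z-\xi_i)^{\operatorname{ch}(Q_i)/2},$$
so that $f(z)\sim z^N$ at $\infty$.

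Suppose that $g\in tg_0+\mathcal R$ with $t\in\mathbb R$, and that $Tg=0$. Then $fg-tf(0)g_0$ has no poles and vanishes at $\infty$. By Liouville's theorem it is zero, so
$$g=t\,g_0\,f(0)/f.$$

Taking $t=0$ shows that $T|_{\mathcal R}$ is injective, and hence invertible. Taking $t=1$ shows that the unique $h\in\mathcal R$ with $T(g_0+h)=0$ is
$$h(z)=\frac\theta z\Bigl(1-\frac{f(0)}{f(z)}\Bigr).$$
In particular,
$$h(0)=\theta\,\frac{f'(0)}{f(0)}=-\frac\theta2\sum_{i=1}^m\frac{\operatorname{ch}Q_i}{\xi_i}.\tag{13}$$

### Step 4. Back to the lattice

In our basis, the matrix of $T$ depends only on $\xi$ and $\theta$, and it is continuous in $\xi$. By compactness, $T$ and $(T|_{\mathcal R})^{-1}$ are uniformly bounded.

Since $T_R=T+O(1/R)$, the map $T_R|_{\mathcal R}$ is invertible for large $R$. Moreover, the solution $h_R\in\mathcal R$ of $T_R(g_0+h_R)=0$ satisfies $\|h_R-h\|=O(1/R)$.

By (12), $\det M_H\neq0$, so $\omega(H)>0$. The polynomial of Step 1 is $\mu=X_d+\Phi h_R$. By (11) and (13),
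$$P(\mu)=\frac13+\frac\kappa R\operatorname{Re}h(0)+O(R^{-2})=\frac13+\frac1{2\pi}\sum_{i=1}^m\operatorname{ch}(Q_i)\operatorname{Re}\frac\theta{z_0-z_i}+O(R^{-2}).$$
This is positive for large $R$, so (7) gives (1). Finally, $\sum_\theta\theta=0$ and $\sum_\theta\theta\operatorname{Re}(\theta A)=\frac32\bar A$ for every $A\in\mathbb C$. Hence (1) implies (2). ∎

## 6. Ciucu's formulation

Place multiholes $Q_1,\dots,Q_m$ at integer points $(x_i^{(R)},y_i^{(R)})$, $1\le i\le m$, in the $60^\circ$ coordinates. Place the cell $w_0$ at $(x_0^{(R)},y_0^{(R)})$. Suppose that these points, divided by $R$, converge to distinct points $(x_i,y_i)$. Put
$$\delta_R=\max_i\bigl|(x_i^{(R)},y_i^{(R)})/R-(x_i,y_i)\bigr|,\qquad(\alpha_i,\beta_i)=(x_0-x_i,\ y_0-y_i).$$

A vector $(x,y)$ has squared length $x^2+xy+y^2$. Its orthogonal projections on the two axes are $x+y/2$ and $x/2+y$. So part (a) and formula (2) show that the projections of $\mathbf F(w_0)$ on the axes are
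$$(F_x,F_y)=\frac3{4\pi R}\sum_{i=1}^m\frac{\operatorname{ch}Q_i}2\cdot\frac{(2\alpha_i+\beta_i,\ \alpha_i+2\beta_i)}{\alpha_i^2+\alpha_i\beta_i+\beta_i^2}+O\Bigl(\frac1{R^2}+\frac{\delta_R}R\Bigr).$$

Here $\frac12\operatorname{ch}Q_i$ is the number of triangles in $Q_i$, with a minus sign if they point left. Since $\delta_R\to0$, the error is $o(1/R)$. These are formulas (1.2) and (1.3) of [1].

The implied constant is uniform when the limit points lie in a bounded set and have mutual distances bounded below. This is the uniformity asserted in [1]. Thus Theorem 1.1 of [1] follows in full, for every total charge and all residues of the positions modulo 3.

## References

1. M. Ciucu, *The emergence of the electrostatic field as a Feynman sum in random tilings with holes*, Trans. Amer. Math. Soc. **362** (2010), 4921–4954. arXiv:0710.4490.
2. M. Ciucu, *The scaling limit of the correlation of holes on the triangular lattice with periodic boundary conditions*, Mem. Amer. Math. Soc. **199** (2009), no. 935. arXiv:math-ph/0501071.
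3. M. Ciucu, *The effect of microscopic gap displacement on the correlation of gaps in dimer systems*, arXiv:2012.03770.
4. J. Dubédat, *Dimers and families of Cauchy–Riemann operators I*, J. Amer. Math. Soc. **28** (2015), 1063–1167. arXiv:1110.2808.
5. R. Kenyon, *Local statistics of lattice dimers*, Ann. Inst. H. Poincaré Probab. Statist. **33** (1997), 591–618. arXiv:math/0105054.
6. R. Kenyon, *Conformal invariance of domino tiling*, Ann. Probab. **28** (2000), 759–795.
7. R. Kenyon, *The Laplacian and Dirac operators on critical planar graphs*, Invent. Math. **150** (2002), 409–439.
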